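\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newcommand{\dpr}[2]{\langle #1,#2\rangle}
\newcommand{\al}{\alpha}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\vp}{\varphi}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\fh}{\mathfrak h}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sn}{sn}

\begin{document}

\title[Subharmonic stability for Boussinesq waves]{Sharp subharmonic stability analysis for periodic traveling waves of the Boussinesq equation}
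\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the stability of every periodic traveling wave of the quadratic good Boussinesq equation under perturbations whose period is any multiple $nT$ of the period of the wave. There are thresholds $c_1<c_2<\cdots$ such that a wave of speed $c$ is spectrally stable if and only if $|c|\ge c_n$, and orbitally stable in the energy space if and only if $|c|>c_n$. At $|c|=c_n$, arbitrarily small perturbations blow up in finite time. Stability for all $n$ holds exactly when $c^2\ge4\wp(T/3)$, where $\wp$ is the Weierstrass function of the wave.
\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the spatially periodic waves of the good Boussinesq equation
\begin{equation}\label{B}
u_{tt}+u_{xxxx}-u_{xx}+\tfrac12(u^2)_{xx}=0 ,
\end{equation}
and their stability when the period of the perturbation is a multiple of the period of the wave. We begin with what is known.

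On the line, the solitary waves of \eqref{B} are orbitally stable for $\frac12<|c|<1$, by Bona and Sachs, \cite{BS}. They are unstable for smaller speeds, by Liu, \cite{Liu}, and at $|c|=\frac12$, by Li, Ohta, Wu and Xue, \cite{LOWX}.

In the periodic setting, Arruda, \cite{Ar}, proved orbital stability of a family of cnoidal waves under perturbations of the same period $T$. Hakkaev, Stanislavova and Stefanov, \cite[Theorem 2]{HSS}, found the exact range of linearly stable speeds for such perturbations, for the waves with zero constant of integration. They pointed to the period $nT$ as a harder problem, in which stability might be lost. Bronski, Johnson and Kapitula, \cite{BJK}, then developed an index theory for quadratic pencils, and derived spectral and orbital stability criteria for general nonlinearities. Co-periodic criteria for a larger class of systems are due to Benzoni-Gavage, Mietka and Rodrigues, \cite{BMR}. These orbital stability results require the energy to have a constrained minimum at the wave, which fails for \eqref{B} as soon as $n\ge2$. Some Floquet spectra for Boussinesq equations were computed numerically in \cite{BHM}.

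Subharmonic stability is known for several other integrable models, for instance KdV, \cite{BD,DK}, and the focusing NLS, \cite{DU}. In these works the linearized equation is solved by squared eigenfunctions, and a Lyapunov functional is built from higher conservation laws, in a space smoother than the energy space. We are not aware of a corresponding result for \eqref{B}, even at the spectral level.

We solve the problem for \eqref{B}, for all waves and all $n$. The answer is both spectral and nonlinear, it holds in the energy space, and it includes the threshold speeds. Several of the tools are borrowed. The Lax pair is due to Zakharov, \cite{Za}, and its periodic theory to McKean, \cite{Mc}. Our eigenvalue equation also governs transverse perturbations of cnoidal waves in KP-II, where it was studied by integrable methods in \cite{KSF,Sp} and by commuting operators in \cite{HLP}. Critical values of a Floquet discriminant were used as conserved quantities by Li and McLaughlin, \cite{LM}. For nonlinear instability we use Grenier's scheme, \cite{Gr}, and a binary Darboux transformation, \cite{MS}. Since the method depends on the Lax pair, it does not cover the cubic equation or the Klein-Gordon-Zakharov system, which are also treated in \cite{HSS}.

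The plan is as follows. Section \ref{s2} describes the waves and defines the thresholds. Section \ref{s3} sets up the stability problem and states the results. Section \ref{s4} collects the facts needed about the linearized operators and the Lax pair. Theorem \ref{t1} is proved in Section \ref{s5} and Theorem \ref{t2} in Section \ref{s6}.

\section{Construction of the periodic traveling waves}\label{s2}
We use the classical properties of the Weierstrass functions $\wp,\zeta,\sigma$ and of Lam\'e's equation, see \cite[Chapters XX, XXIII]{WW}.

\subsection{The cnoidal waves}
A periodic wave $u=\vp(x-ct)$, $c\in\R$, satisfies $\vp''-(1-c^2)\vp+\frac12\vp^2=a$ for some constant $a$. Put
$$\vp=1-c^2-12q,\qquad 12g_2=2a+(1-c^2)^2 .$$
Then $q''=6q^2-g_2/2$, so that
$$q'^2=f(q),\qquad f(E):=4E^3-g_2E-g_3=4(E-e_1)(E-e_2)(E-e_3).$$
Non-constant periodic solutions exist exactly when the roots are real and distinct, $e_3<e_2<e_1$. Up to translation,
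$$q(x)=\wp(x+iT'/2)=e_3+(e_2-e_3)\sn^2(\sqrt{e_1-e_3}\,x,\ka),\qquad \ka^2=\frac{e_2-e_3}{e_1-e_3},$$
where $\wp$ has the period lattice $\Lambda=T\Z+iT'\Z$. The fundamental period of the wave is $T$, and $g_2,g_3,c$ are independent parameters.

Let $\mu\in(e_3,e_2)$ be the mean of $q$, let $q_0=q-\mu$, and let $P$ be the odd periodic primitive of $q_0$. Let $V>0$ be the mean of $q_0^2$, and $y_0=\sqrt{f(\mu)}$. Averaging the equation for $q$ gives $V=g_2/12-\mu^2$, whence
\begin{equation}\label{f}
f(\mu+x)=4x^3+12\mu x^2-12Vx+y_0^2 .
\end{equation}
We set $m_1=6V/y_0$ and $S(m)=m^2/4-3\mu$.

\begin{lemma}\label{l1}
$e_1-\mu\le S(m_1)\le y_0^2/(2V)$.
\end{lemma}
\begin{proof}
By \eqref{f}, $f(\mu+x)-(m_1x-y_0)^2=4x^2(x-S(m_1))$. Taking $x=e_1-\mu$ gives the first inequality. The second is equivalent to $y_0^4+6\mu Vy_0^2-18V^3\ge0$. Consider the positive numbers
$$A=(e_1-\mu)(\mu-e_3),\quad B=(e_2-\mu)(\mu-e_3),\quad C=(e_1-\mu)(e_2-\mu).$$
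We have $y_0^4=16ABC$, $3V=A+B-C$ and $3\mu y_0^2=4(AB-AC-BC)$. Therefore
$$\tfrac32(y_0^4+6\mu Vy_0^2-18V^3)=16ABC+(A+B+C)(A+C-B)(B+C-A).$$
Here $A>B$ and $B+C-A=(e_1-\mu)^2-(e_1-e_2)(e_1-e_3)$. The last quantity is non-negative, as one sees by applying the arithmetic-geometric mean inequality to $(e_1-q(x))(e_1-q(x+T/2))=(e_1-e_2)(e_1-e_3)$ and averaging in $x$.
\end{proof}

\subsection{The threshold speeds}
On the upper half-plane $\C_+$, let $y(E)$ be the branch of $\sqrt{f(E)}$ with positive boundary values on $(e_1,\infty)$. Define
$$k(E)=\int_{e_1}^E\frac{E'-\mu}{y(E')}\,dE',\qquad \Theta(E)=2T\im k(E),\qquad M(E)=\frac{\im y(E)}{\im E}.$$
The function $\wp$ maps the rectangle $\mathcal R=\{-T/2<\re\al<0,\ 0<\im\al<T'/2\}$ conformally onto $\C_+$. If $E=\wp(\al)$ with $\al\in\mathcal R$, then
$$y(E)=\wp'(\al),\qquad k(E)=-Z(\al),\qquad\text{where } Z(\al):=\zeta(\al)+\mu\al .$$
The function $Z$ is odd and $T$-periodic, and $Z(\al+iT')=Z(\al)-2\pi i/T$ by Legendre's relation. Thus $k$ is the Schwarz-Christoffel map of $\C_+$ onto the first quadrant with a horizontal slit. It sends $(e_1,\infty)$ to $(0,\infty)$, and $(e_2,e_1)$ to the segment from $i\pi/T$ to $0$. It sends $(e_3,e_2)$ to the two sides of the slit, which has height $\pi/T$ and tip $k(\mu)$.

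We write $k=s+i\theta/(2T)$ and use $(s,\theta)$ as coordinates on $\C_+$. For $0<\theta<2\pi$, the level set $\Theta=\theta$ is the half-line $s>0$. The thresholds are
\begin{gather*}
c_*(\theta)=\frac1{\sqrt3}\min_{\Theta(E)=\theta}M(E),\qquad 0<\theta<2\pi,\\
c_1=\frac{2\sqrt3\,V}{y_0},\qquad c_n=c_*(2\pi/n)\quad(n\ge2),\qquad c_\infty=2\sqrt{\wp(T/3)} .
\end{gather*}
They depend only on $g_2,g_3$. That the minimum is attained is part of Proposition \ref{p1}.

\section{Results}\label{s3}
\subsection{Setting the stability problem}
We write \eqref{B} as $u_t=v_x$, $v_t=(u-u_{xx}-u^2/2)_x$, so that the wave is $(\vp,-c\vp)$. In the moving frame, the unknowns $U=(1-c^2-u)/12$ and $W=-(cu+v)/12$ satisfy
\begin{equation}\label{sys}
U_t=W_x,\qquad W_t=2cW_x+(6U^2-U_{xx})_x ,
\end{equation}
and the wave becomes the equilibrium $(q,0)$. The energy space for the period $nT$ is $\cX_n=(H^1\times L^2)(\R/nT\Z)$. The linear part of \eqref{sys} generates a group on $\cX_n$, and the nonlinearity is a bounded quadratic map on $\cX_n$. Hence \eqref{sys} is locally well-posed there, with persistence of regularity. It conserves $\int U$, $\int W$ and
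$$\mathcal E=\int\tfrac12W^2+\tfrac12U_x^2+2U^3-\tfrac12g_2U,\qquad I=\int UW-cU^2 .$$

The linearization at $(q,0)$ is
$$\cA(U,W)=(W',\,2cW'+(LU)'),\qquad L=-\p_x^2+12q .$$
An eigenvector with eigenvalue $\la\ne0$ has the form $(z',\la z)$, where
\begin{equation}\label{ev}
\la^2z-2c\la z'+Hz=0,\qquad H=-\p_xL\p_x .
\end{equation}

\begin{definition}
The wave is spectrally unstable at the Floquet exponent $\theta\in\R$ if \eqref{ev} has a solution $z\ne0$ with $\re\la>0$ and $z(x+T)=e^{i\theta}z(x)$. Otherwise it is spectrally stable at $\theta$.

It is orbitally stable in $\cX_n$ if, for every $\varepsilon>0$, all solutions of \eqref{sys} starting close enough to $(q,0)$ exist for all $t\ge0$ and stay within $\varepsilon$ of the orbit $\{(q(\cdot+x_0),0):x_0\in\R\}$.
\end{definition}

Perturbations of period $nT$ correspond to $\theta\in\frac{2\pi}n\Z$, and bounded or localized ones to all real $\theta$. For $\theta=0$ we recover the definition in \cite{HSS}.

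\subsection{Precise formulation of the main results}
Both theorems apply to every non-constant periodic traveling wave of \eqref{B}, with any speed and any constant of integration.

\begin{theorem}\label{t1}
The function $c_*$ is continuous and strictly decreasing, with $c_*(0+)=c_\infty$ and $c_*(2\pi-)=c_1$. In particular, $c_1<c_2<\cdots$ and $c_n\to c_\infty$.

The wave is spectrally stable at $\theta=0$ if and only if $|c|\ge c_1$. For $0<|\theta|\le\pi$, it is spectrally stable at $\theta$ if and only if $|c|\ge c_*(|\theta|)$.

Consequently, it is spectrally stable under perturbations of period $nT$ if and only if $|c|\ge c_n$, and under all bounded perturbations if and only if
$$c^2\ge4\wp(T/3).$$
\end{theorem}

\begin{theorem}\label{t2}
Let $n\ge1$. The wave is orbitally stable in $\cX_n$ if and only if $|c|>c_n$.

If $|c|\le c_n$, there is a non-stationary solution of \eqref{sys} that converges to $(q,0)$ in $\cX_n$ as $t\to-\infty$. If $|c|=c_n$, there is such a solution that blows up in finite time.
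\end{theorem}

We now restate the results for the family in \cite[Theorem 2]{HSS}. There $a=0$, and $c\in(-1,1)$ and $\ka\in(0,1)$ are arbitrary. For these waves
$$1-c^2=\sqrt{12g_2}=4(e_1-e_3)\sqrt{1-\ka^2+\ka^4}.$$
By scaling, $\gamma_n:=c_n^2/\sqrt{12g_2}$ depends only on $\ka$. Let $\mathbf K,\mathbf E$ be the complete elliptic integrals and $\nu=\mathbf E/\mathbf K$. Since $e_1-\mu=(e_1-e_3)\nu$, we get
$$\gamma_1=\frac{[2(2-\ka^2)\nu-3\nu^2-1+\ka^2]^2}{12\,\nu(1-\nu)(\nu-1+\ka^2)\sqrt{1-\ka^2+\ka^4}},\qquad
\gamma_\infty=\frac{\sn^{-2}(2\mathbf K/3,\ka)-\frac{1+\ka^2}3}{\sqrt{1-\ka^2+\ka^4}} .$$

\begin{corollary}
A wave with $a=0$ and $|c|<1$ is orbitally stable in $\cX_n$ if and only if $|c|>\sqrt{\gamma_n/(1+\gamma_n)}$. If $|c|\ge1/\sqrt2$, it is orbitally stable for every $n$. If $|c|\le1/2$, it is unstable for all large $n$. Neither constant can be improved.
\end{corollary}
\begin{proof}
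The first claim is Theorem \ref{t2}. The number $\wp(T/3)>0$ is the abscissa of an inflection point of $y^2=f(E)$, so it solves $2ff''=f'^2$. In terms of $\gamma=\gamma_\infty$ this reads
$$27\gamma^3-18\gamma-\gamma^{-1}=8J,\qquad J=216\,g_3(12g_2)^{-3/2}.$$
The left side has derivative $(9\gamma-\gamma^{-1})^2$, and it equals $-8$ at $\gamma=1/3$ and $8$ at $\gamma=1$. The condition $g_2^3>27g_3^2$ says that the range of $J$ is $(-1,1)$. So the range of $\gamma_\infty$ is $(1/3,1)$, and that of $\sqrt{\gamma_\infty/(1+\gamma_\infty)}$ is $(1/2,1/\sqrt2)$.
\end{proof}

{\bf Remark:} For $n=1$, the spectral statement is Theorem 2 of \cite{HSS}, with the threshold in a shorter form. The case $n=1$, $|c|\neq c_1$ of Theorem \ref{t2} falls within the framework of \cite{BJK,BMR}. Since $c_1<c_2$, the loss of stability anticipated in \cite{HSS} occurs for every $\ka$, already at the period $2T$.

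\section{Preliminaries}\label{s4}
The reflection $(U,W)(x)\mapsto(U,-W)(-x)$ changes the sign of $c$ in \eqref{sys}, and complex conjugation changes the sign of $\theta$. From now on we assume $c\ge0$ and write $m=\sqrt3\,c$. Note that $m_1=\sqrt3\,c_1$.

\subsection{Spectral theory for the linearized operators}\label{s41}
The point $(q,0)$ is critical for $\mathcal E$, with Hessian
$$\fh\big((U,W),(\tilde U,\tilde W)\big)=\dpr{LU}{\tilde U}+\dpr{W}{\tilde W}.$$
The three lowest $T$-periodic eigenvalues of the Lam\'e operator $L$ are simple, and the second is $0$, with eigenfunction $q'$, see \cite[Section 4.2.1]{HSS}. By Floquet theory, \cite{MW}, it follows that
\begin{itemize}
\item at $\theta=0$, the form $\fh$ has negative index one and kernel spanned by $(q',0)$;
\item at $\theta\notin2\pi\Z$, it has negative index two and trivial kernel.
\end{itemize}
So on $\cX_n$ its index is $2n-1$. We shall use the following elementary fact.
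\begin{itemize}
\item[$(*)$] Let $\fh$ be negative definite on a subspace whose dimension equals the index. Then $\fh\ge0$ on the $\fh$-orthogonal complement of this subspace, and it vanishes there only on the kernel of $\fh$.
\end{itemize}

For each $\theta$, the operator $\cA$ has compact resolvent and is skew with respect to $\fh$. Hence eigenvectors with eigenvalues $\la,\la'$ are $\fh$-orthogonal unless $\la+\overline{\la'}=0$. In particular, if $\re\la\ne0$ in \eqref{ev}, then
\begin{equation}\label{bd}
|\la|^2\|z\|^2=-\dpr{Hz}{z}\le36\|q\|_\infty^2\|z\|^2 .
\end{equation}
Finally, $z\mapsto\overline{z(-x)}$ preserves $\theta$ and turns the eigenvalue $\la$ into $-\bar\la$. So any eigenvalue off the imaginary axis implies instability.

\subsection{Products of Lam\'e functions}
For $\al\notin\Lambda$, let $(E,y)=(\wp(\al),\wp'(\al))$ and
$$\psi_\al(x)=\frac{\sigma(w+\al)}{\sigma(w)\sigma(\al)}\,e^{-\zeta(\al)w},\qquad w=x+iT'/2 .$$
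The following formulas are classical:
\begin{gather}
\psi_\al''=(2q+E)\psi_\al,\qquad 2(q-E)\psi_\al'=(q'-y)\psi_\al,\qquad\psi_\al\psi_{-\al}=q-E,\label{lame}\\
\psi_\al(x+T)=e^{-TZ(\al)}\psi_\al(x),\qquad\psi_\al(x+iT')=e^{-iT'Z(\al)-2\pi i\al/T}\psi_\al(x),\label{mult}\\
\psi_\al=w^{-1}\big(1-\tfrac12Ew^2-\tfrac16yw^3+O(w^4)\big).\label{pole}
\end{gather}
By \eqref{lame}, $\overline{\psi_\al}$ is a constant multiple of $\psi_{\bar\al}$ on the real line, and
\begin{equation}\label{third}
2\psi_\al'''=6q\psi_\al'+3q'\psi_\al+y\psi_\al .
\end{equation}
Below, $(E_j,y_j)$ denotes the point of the cubic $y^2=f(E)$ that corresponds to $\al_j$.

\begin{lemma}\label{l2}
Let $\psi=\psi_{\al_1}$, $\chi=\psi_{-\al_2}$, $z=\psi\chi$ and $d=E_1-E_2$. Then
\begin{equation}\label{prod}
z'''-12qz'=2(y_1-y_2)z+3d(\psi\chi'-\psi'\chi),\qquad(\psi\chi'-\psi'\chi)'=-dz .
\end{equation}
Hence $Hz-2(y_1-y_2)z'+3d^2z=0$. If $y_1-y_2=md$, then $z$ solves \eqref{ev} with $\la=\sqrt3\,d$.
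\end{lemma}
\begin{proof}
Leibniz' rule, \eqref{lame} and \eqref{third} give
$$z'''=9qz'+3q'z+\tfrac12(y_1-y_2)z+3(E_1\psi\chi'+E_2\psi'\chi).$$
Adding the first order equations for $\psi$ and $\chi$, multiplied by $\chi$ and $\psi$, gives
$$q'z=qz'+\tfrac12(y_1-y_2)z-(E_1\psi'\chi+E_2\psi\chi').$$
Substitution yields the first identity. The second follows from \eqref{lame}.
\end{proof}

The next lemma identifies the products that have a real Floquet exponent and an imaginary eigenvalue.

\begin{lemma}\label{l3}
Suppose that $\re Z(\al_1)=\re Z(\al_2)$, $\re E_1=\re E_2$, $\re y_1=\re y_2$ and $E_1\ne E_2$. Then $\al_2\equiv\bar\al_1$ modulo $\Lambda$.
\end{lemma}
\begin{proof}
Consider $\Pi=\psi_{\al_1}\psi_{\bar\al_1}\psi_{-\al_2}\psi_{-\bar\al_2}$. By \eqref{mult}, it is $T$-periodic, and it is multiplied by $R=\exp(-4\pi i\re(\al_1-\al_2)/T)$ under $x\mapsto x+iT'$. It has one pole per period cell. By \eqref{pole}, the residue is $-\frac13\re(y_1-y_2)=0$. Integration around a cell gives $(1-R)\int_0^T\Pi\,dx=0$. On the real line, $\Pi$ is a nonzero multiple of $|\psi_{\al_1}\psi_{-\al_2}|^2$. So $R=1$, that is, $2\re\al_1\equiv2\re\al_2$ modulo $T$. This common value is not in $T\Z$, because one of $E_1,E_2$ is non-real.

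Consider the line that meets the cubic at $\al_j$, $\bar\al_j$ and $-2\re\al_j$, counted with multiplicity. By the addition theorem for $\zeta$, its slope is $2Z(2\re\al_j)-4\re Z(\al_j)$. The lines for $j=1,2$ thus have the same slope and a common point, so they coincide. It follows that $\{\al_1,\bar\al_1\}\equiv\{\al_2,\bar\al_2\}$, while $\al_1\not\equiv\al_2$.
\end{proof}

\subsection{The Lax pair}\label{s43}
A direct computation shows that \eqref{sys} is equivalent to $\cL_t=\sqrt3\,(\mathcal B\cL-\cL\mathcal B)$, where
$$\mathcal B=\p_x^2-2U,\qquad\cL=2\p_x^3-6U\p_x-3U_x-m\mathcal B-\sqrt3\,W .$$
For $(U,W)\in\cX_n$, let $\mathcal M(b;U,W)$ be the $3\times3$ monodromy matrix of $\cL\psi=b\psi$ over $[0,nT]$. It is analytic in $(b,U,W)$ and real for real arguments. Its characteristic polynomial is invariant under translations. By the Lax equation, it is constant along smooth solutions of \eqref{sys}, hence by approximation along all solutions in $\cX_n$.

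At $(q,0)$, let $\cL^\dagger$ be the formal transpose of $\cL$. By \eqref{lame} and \eqref{third},
$$\cL\psi_\al=(y-mE)\psi_\al,\qquad\cL^\dagger\psi_{-\al}=(y-mE)\psi_{-\al}.$$
We have $\chi\cL\psi-\psi\cL^\dagger\chi=[\psi,\chi]'$, where
$$[\psi,\chi]=2(\psi''\chi-\psi'\chi'+\psi\chi'')-m(\psi'\chi-\psi\chi')-6q\psi\chi .$$
So $[\psi,\chi]$ is constant when $\psi,\chi$ belong to the same $b$. If they are Floquet solutions, it vanishes unless the product of their multipliers is one. From \eqref{lame} we compute
\begin{equation}\label{om}
\psi_\al'\psi_{-\al}-\psi_\al\psi_{-\al}'=-y,\qquad\omega_\al:=[\psi_\al,\psi_{-\al}]=my-\tfrac12f'(E).
\end{equation}

\section{Linear stability: proof of Theorem \ref{t1}}\label{s5}
For $E\in\C_+$, put $X=E-\mu$, and define real numbers $\beta$ and $G$ by
$$y(E)=M(E)X+\beta,\qquad G=6|X|^2+6V+M\beta .$$
Since $\p_sE=y/X$ and $\p_sy=f'(E)/(2X)=6X+12\mu-6V/X$, we have
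\begin{equation}\label{ds}
\p_s\im E=-\frac{\beta\im E}{|X|^2},\qquad\p_s\im y=6\im E\,\frac{|X|^2+V}{|X|^2},\qquad\p_sM=\frac G{|X|^2}.
\end{equation}
The theorem rests on four propositions.

\begin{proposition}\label{p1}
For $0<\theta<2\pi$, the function $s\mapsto M(s,\theta)$ tends to $+\infty$ at both ends of $(0,\infty)$. It has exactly one critical point, which is a nondegenerate minimum. These points are the only zeros of $G$ in $\C_+$. The function $c_*$ is continuous and decreases strictly from $c_\infty$ to $c_1$.
\end{proposition}

\begin{proposition}\label{p2}
Let $0<\theta<2\pi$ and $c>c_*(\theta)$. There is $E=\wp(\al)$, $\al\in\mathcal R$, with $\Theta(E)=\theta$, $M(E)=m$ and $G(E)<0$. Set $z=\psi_\al\psi_{-\bar\al}$ and $\tau=2\sqrt3\im E>0$. Then $\Phi_\theta=(z',i\tau z)$ is an eigenvector of $\cA$ with eigenvalue $i\tau$ and exponent $\theta$, and $\fh(\Phi_\theta,\Phi_\theta)<0$.
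\end{proposition}

\begin{proposition}\label{p3}
If $0<\theta\le\pi$ and $0\le c<c_*(\theta)$, the wave is unstable at $\theta$.
\end{proposition}

\begin{proposition}\label{p4}
If $0\le c<c_1$, the wave is unstable at $\theta=0$. If $c>c_1$, there is a real $T$-periodic $\Psi$ such that $\fh(\Psi,\Psi)<0$ and
\begin{equation}\label{psi}
\fh\big((U,W),\Psi\big)=\int q_0(W-2cU)
\end{equation}
for all $nT$-periodic $U,W$ of mean zero and all $n$.
\end{proposition}

Granting these, we complete the proof of Theorem \ref{t1}. Let $0<\theta\le\pi$ and $c>c_*(\theta)$, so that also $c>c_*(2\pi-\theta)$. The eigenvectors $\Phi_\theta$ and $\overline{\Phi_{2\pi-\theta}}$ have exponent $\theta$, and their eigenvalues lie on opposite halves of the imaginary axis. So they are $\fh$-orthogonal and span a negative plane. An eigenvector with $\re\la>0$ would be $\fh$-orthogonal to this plane and to itself, which contradicts $(*)$.

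Next, let $\theta=0$ and $c>c_1$. An eigenvector with $\re\la>0$ has mean zero. Since $Lq'=0$, the right side of \eqref{psi} vanishes on the range of $\cA$. So the eigenvector is $\fh$-orthogonal to $\Psi$ and to itself. By $(*)$ it is a multiple of $(q',0)$, which forces $\la=0$, a contradiction.

An isolated eigenvalue with $\re\la>0$ persists under small changes of $c$, with $q$ fixed. So stability also holds at the thresholds. Instability below them is given by Propositions \ref{p3} and \ref{p4}. The remaining assertions follow from the monotonicity of $c_*$.

\subsection{Proof of Proposition \ref{p1}}
As $s\to0$, $E$ tends to a point of $(e_2,e_1)$, where $\im y>0$. So $M\to+\infty$. For large $k$, the functions $E=k^2+\cdots$ and $y=2k^3+\cdots$ are Laurent series in $k$ with real coefficients. So $M\sim3s$ as $s\to\infty$.

For $E\in\C_+$ there is a real $\xi$ such that
\begin{equation}\label{cub}
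f(\mu+x)-(Mx+\beta)^2=4(x-\xi)(x-X)(x-\bar X).
\end{equation}
Taking $x=e_1-\mu$ shows that $\xi\ge e_1-\mu>0$. Write $r=\re X$, $\rho=|X|^2$ and $S=S(M)$. Comparing coefficients with the help of \eqref{f}, we find
\begin{equation}\label{vi}
\xi+2r=S,\qquad\rho+2r\xi=-3V-\tfrac12M\beta,\qquad4\rho\xi=\beta^2-y_0^2 .
\end{equation}
In particular, $\beta\ne0$ and
\begin{equation}\label{G}
G=4(\rho-r\xi).
\end{equation}
In this subsection $m>0$ is a free parameter. Introduce the quartic
$$Q_m(\xi)=9\big(2V+\xi(S-\xi)\big)^2-m^2\big(y_0^2+2\xi^2(S-\xi)\big),\qquad S=S(m).$$
Then \eqref{vi} and \eqref{G} give
\begin{equation}\label{QG}
Q_{|M|}(\xi)=G\,(M\beta+M^2\xi+G/4).
\end{equation}

Suppose that $G(E)=0$. Then $M\ne0$ and $\rho=r\xi>r^2$, so $0<r<\xi$. Thus $\xi$ is a root of $Q_{|M|}$ in $(S/3,S)$, and $\xi\geq e_1-\mu$. Conversely, given a root $\xi\in(0,S)$ of $Q_m$, put
\begin{equation}\label{back}
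r=(S-\xi)/2,\qquad\rho=r\xi,\qquad\beta=-6(V+\rho)/m .
\end{equation}
Then \eqref{vi} holds with $M=m$. If $\xi>S/3$, the point $E=\mu+r+i\sqrt{\rho-r^2}$ lies in $\C_+$ and satisfies $y(E)=\pm(mX+\beta)$. So it is a zero of $G$ with $|M(E)|=m$. We now locate the roots of $Q_m$.

\subsubsection{The case $m\le m_1$}
There is no root in $(0,S)$. Indeed, \eqref{back} would give $\beta^2\ge y_0^2(1+\rho/V)^2$. By \eqref{vi} and Lemma \ref{l1}, this implies $\xi>y_0^2/(2V)\ge S(m_1)\ge S$.

\subsubsection{The case $m>m_1$}
Here $S>e_1-\mu$ by Lemma \ref{l1}, and $Q_m(0)=Q_m(S)=36V^2-m^2y_0^2<0$. With $\beta$ given by \eqref{back} for arbitrary $\xi$, we have the identity
$$Q_m(\xi)=m^2\big[(m\xi+\beta)^2-f(\mu+\xi)\big].$$
So $Q_m>0$ on $(e_2-\mu,e_1-\mu)$, where $f(\mu+\xi)<0$. Therefore the quartic has one simple root in each of the intervals
$$(-\infty,0),\qquad(0,e_2-\mu],\qquad[e_1-\mu,S),\qquad(S,\infty).$$
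Call the third one $\xi(m)$. It is a smooth function of $m$.

By the previous case, $\xi(m)\to S(m_1)$ as $m\downarrow m_1$. Thus $\xi(m)>S/3$ for $m$ near $m_1$. For large $m$ we have $Q_m(S/3)\sim-\frac4{27}S^4$, so $\xi(m)<S/3$. If $\xi(m)=S/3$, then the left side of \eqref{cub}, with $M=m$, has the triple root $S/3$. This means that the cubic curve has a real inflection point with abscissa $\mu+S/3=m^2/12$. The real inflection points are $\al=\pm T/3$, so $m=m_\infty:=\sqrt3\,c_\infty$. We conclude that $m_\infty>m_1$, and that $\xi(m)>S/3$ exactly for $m_1<m<m_\infty$.

\subsubsection{The zero set of $G$}
We have shown that the zeros of $G$ form a smooth arc $E_*(m)$, $m_1<m<m_\infty$, on which $|M|=m$. The arc runs from $\mu$, where $\Theta=2\pi$, to $\wp(T/3)$, where $\Theta=0$. At the latter point $M$ tends to $y'(\wp(T/3))>0$, so $M(E_*(m))=m$ on the whole arc. Differentiating this relation and using $\p_sM=0$, we get
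$$\p_\theta M\cdot\frac d{dm}\Theta(E_*(m))=1 .$$
Hence $m\mapsto\Theta(E_*(m))$ is a strictly decreasing bijection onto $(0,2\pi)$. So each level $\theta\in(0,2\pi)$ carries exactly one critical point, which must be the minimum, and $\sqrt3\,c_*$ is the inverse bijection.

Finally, suppose that $\p_s^2M=0$ at a critical point. Then $\p_sM=G=\p_sG=0$ there. As $\xi$ is a simple root, \eqref{QG} gives $\p_s\xi=0$. Then $\p_sr=0$ by \eqref{vi}, and $\p_s\rho=0$ by \eqref{G}. Thus $\p_sE=0$, which contradicts $\p_sE=y/X$. \qed

\subsection{Proof of Proposition \ref{p2}}
By Proposition \ref{p1}, $M(\cdot,\theta)$ takes the value $m$ at a point to the left of its minimum, and $G<0$ there. For every $\al\in\mathcal R$, the function $z=\psi_\al\psi_{-\bar\al}$ has the multiplier $e^{i\Theta(E)}$. By Lemma \ref{l2} it satisfies
$$\big(H+4(\im y)D-12(\im E)^2\big)z=0,\qquad D=-i\p_x .$$
When $M(E)=m$, this is \eqref{ev} with $\la=i\tau$. Differentiate the equation in $s$, with $\theta$ fixed, and pair the result with $z$. The operator is self-adjoint, so \eqref{ds} yields
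$$\dpr{Dz}z=-\frac{\beta\im E}{|X|^2+V}\|z\|^2 .$$
Therefore
$$\fh(\Phi_\theta,\Phi_\theta)=24(\im E)^2\|z\|^2-4M\im E\,\dpr{Dz}z=\frac{4(\im E)^2\,G}{|X|^2+V}\|z\|^2<0.\qed$$

\subsection{Proof of Proposition \ref{p3}}
Consider the complex analytic curve
$$\cC=\big\{(\al_1,\al_2)\in(\C/\Lambda\setminus\{0\})^2:\ e^{-T(Z(\al_1)-Z(\al_2))}=e^{i\theta}\big\}.$$
On $\cC$ we have $\al_1\ne\al_2$. So the slope $\mathfrak m=(y_1-y_2)/d$, where $d=E_1-E_2$, is a holomorphic map into the Riemann sphere, and it is infinite exactly when $d=0$. By Lemma \ref{l2}, where $\mathfrak m$ is real, $\sqrt3\,d$ is an eigenvalue with exponent $\theta$ for the speed $\mathfrak m/\sqrt3$. Let $\cU$ be the set of real values of $\mathfrak m$ taken at points where $\re d\ne0$. It suffices to prove that $[0,\sqrt3\,c_*(\theta))\subset\cU$.

Put $\hat E=(E_1+E_2)/2$. The equations $y_j^2=f(E_j)$ give $\mathfrak m(y_1+y_2)=12\hat E^2+d^2-g_2$, and then
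\begin{equation}\label{quart}
(12\hat E^2+d^2-g_2)^2+\mathfrak m^4d^2=\mathfrak m^2\big(4f(\hat E)+12\hat Ed^2\big).
\end{equation}
So finite values of $\mathfrak m$ and $d$ determine finitely many points of $\cC$. Since eigenvalues are isolated, $\mathfrak m$ is not equal to a real constant on any local branch of $\cC$. By the open mapping theorem, $\cU$ is open.

We next examine a point of $\cC$ at which $\mathfrak m$ is real and $\re d=0$. By Lemma \ref{l3}, we may choose representatives with $\al_2=\bar\al_1$, and $E_1\notin\R$. Since $Z'(\al_j)=\mu-E_j\ne0$, the function
$$\varsigma=-\tfrac12\big(Z(\al_1)+Z(\al_2)\big)$$
is a local coordinate on $\cC$. It is real exactly at the conjugate pairs. By Lemma \ref{l3} again, a nearby point with real $\mathfrak m$ has $\re d\ne0$ if and only if $\varsigma\notin\R$.

One of $\pm\al_1,\pm\bar\al_1$ lies in $\mathcal R$ modulo $\Lambda$. So for real $\varsigma$ we have $\mathfrak m=\pm M(\pm\varsigma,\theta')$, with some fixed signs and some $\theta'\equiv\pm\theta$ modulo $2\pi$. There are two possibilities.
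\begin{itemize}
\item If $d\mathfrak m/d\varsigma\ne0$ at the point, then nearby real values of $\mathfrak m$ are taken only for real $\varsigma$.
\item Otherwise $G=0$, and by Proposition \ref{p1}, $|\mathfrak m|$ has a positive nondegenerate minimum along the real $\varsigma$-axis. The nearby real values of $\mathfrak m$ taken for non-real $\varsigma$ are then exactly those with $|\mathfrak m|$ below this minimum.
\end{itemize}
Applying the second case at the minimum of $M(\cdot,\theta)$, we see that $\cU$ contains an interval $(\sqrt3\,c_*(\theta)-\varepsilon,\sqrt3\,c_*(\theta))$.

Now let a sequence in $\cU$ decrease strictly to some $m_0\ge0$. By \eqref{bd} and \eqref{quart}, the corresponding $E_1,E_2$ are bounded. So a subsequence of the corresponding points converges in $\cC$, to a point with $\mathfrak m=m_0$. If $\re d=0$ there, neither possibility above allows the approach from values larger than $m_0$. Hence $m_0\in\cU$. Since $\cU$ is open, it contains all of $[0,\sqrt3\,c_*(\theta))$. \qed

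\subsection{Proof of Proposition \ref{p4}}
On the line $\al=x+iT'/2$, the function $\im Z$ is constant, and $\re Z$ is periodic with derivative $\mu-q(x)$. So $\re Z$ has one maximum and one minimum per period, at the points $(\mu,\pm y_0)$ of the cubic. Each intermediate value is taken at two points $\al_1,\al_2$, with $E_1>\mu>E_2$. The product $\psi_{\al_1}\psi_{-\al_2}$ is then $T$-periodic. As the value moves from one extremum to the other, the slope $(y_1-y_2)/(E_1-E_2)$ varies continuously. Its limits are the slopes $\pm f'(\mu)/(2y_0)=\mp m_1$ of the two tangents. So it takes every value in $(-m_1,m_1)$. For $c<c_1$, Lemma \ref{l2} thus provides the eigenvalue $\sqrt3(E_1-E_2)>0$.

For the second claim, \eqref{f} and $Lq'=0$ give
\begin{align*}
L(Pq')&=-16q_0^3-36\mu q_0^2+24Vq_0-y_0^2,& Lq_0&=6q_0^2+6V,\\
L(q_0^2)&=-8q_0^3-36\mu q_0^2+36Vq_0-2y_0^2,& L1&=12q_0+12\mu .
\end{align*}
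Hence $v_0=Pq'-2q_0^2-6\mu q_0+3V$, which has mean zero, satisfies
$$Lv_0=-12Vq_0+3y_0^2 .$$
Pairing with $1$ gives $\int_0^Tq_0v_0=Ty_0^2/4$. The vector $\Psi=(cv_0/(6V),q_0)$ satisfies \eqref{psi}. Over one period, $\fh(\Psi,\Psi)=TV(1-c^2/c_1^2)$, which is negative for $c>c_1$. \qed

\section{Orbital stability: proof of Theorem \ref{t2}}\label{s6}
For $c>c_n$ and $1\le j\le n-1$, Proposition \ref{p2} applies with $\theta_j=2\pi j/n$. The first proposition below supplies one conserved quantity for each of the resulting modes of negative energy. The second deals with the remaining speeds.

\begin{proposition}\label{p5}
Let $c>c_n$ and $1\le j\le n-1$. In a neighborhood of the orbit in $\cX_n$ there is a smooth, real, translation invariant functional $F_j$, conserved by \eqref{sys}, such that
$$F_j\big((q,0)+h\big)=C_j|\fh(\Phi_{\theta_j},h)|^2+O(\|h\|^3),\qquad C_j>0 .$$
\end{proposition}

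\begin{proposition}\label{p6}
If $0\le c\le c_n$, then \eqref{sys} has a non-stationary solution converging to $(q,0)$ in $\cX_n$ as $t\to-\infty$. If $c=c_n$, there is one that blows up in finite time.
\end{proposition}

We first deduce the theorem. The orbit is compact and consists of equilibria. So the solution in Proposition \ref{p6} is at a positive distance from the orbit at any fixed time. Since it comes arbitrarily close to $(q,0)$ at earlier times, the wave is orbitally unstable for $c\le c_n$.

Let $c>c_n$. Any two of the vectors $\Psi,\Phi_{\theta_j},\overline{\Phi_{\theta_j}}$, $1\le j\le n-1$, have either different exponents or different imaginary eigenvalues. So they are $\fh$-orthogonal. Hence $\Psi$ and the real and imaginary parts of the $\Phi_{\theta_j}$ span a negative subspace of $\cX_n$ of dimension $2n-1$, which is the index of $\fh$. For $C_0>0$, consider the conserved functional
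$$\mathcal V=\mathcal E-\mathcal E(q,0)+C_0\Big[\sum_{j=1}^{n-1}F_j+\big(I-I(q,0)\big)^2+\Big(\int(U-q)\Big)^2+\Big(\int W\Big)^2\Big].$$
We have $\mathcal V((q,0)+h)=\frac12\fh(h,h)+C_0N(h)+O(\|h\|^3)$, where $N\ge0$ is a quadratic form of finite rank.

If $N(h)=0$, then $h$ has mean zero, and the derivative of $I$ at $(q,0)$ in the direction $h$ is the right side of \eqref{psi}. So $h$ is $\fh$-orthogonal to the negative subspace above. By $(*)$, $\fh(h,h)>0$ whenever $N(h)=0$, $h\perp(q',0)$ in $\cX_n$, and $h\ne0$.

The form $\fh$ is a compact perturbation of $\|\cdot\|^2$. It follows that $\frac12\fh+C_0N$ is coercive on $(q',0)^\perp$ for large $C_0$. Otherwise, a weak limit of unit vectors violating coercivity, with $C_0\to\infty$, would be nonzero and would satisfy $N=0$, $\fh\le0$.

Any point near the orbit can be translated so that $(q,0)$ is the nearest point of the orbit, and then $h\perp(q',0)$. So near the orbit, $\mathcal V$ is comparable to the squared distance from it. Conservation of $\mathcal V$ gives global existence and orbital stability.

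\subsection{Proof of Proposition \ref{p5}}
Take $E=\wp(\al)$ as in Proposition \ref{p2}, with $\theta=\theta_j$. The number $b_j=y-mE$ is real. The line $y=mE+b_j$ meets the cubic at $\al$, $\bar\al$ and $\al_3=-2\re\al$. So at $(q,0)$, the equation $\cL\psi=b_j\psi$ has the solutions
$$\psi_1=\psi_\al,\qquad\psi_2=\overline{\psi_\al},\qquad\psi_3=\psi_{\al_3}.$$
Their multipliers over $T$ are $e^{Ts\pm i\theta_j/2}$ and a positive number, and these are distinct. Over $nT$, the first two become the same real number $R=(-1)^je^{nTs}$.

The third multiplier over $nT$ is different from $R$. Otherwise, $\psi_\al\psi_{-\al_3}$ would be an $nT$-periodic solution of \eqref{ev} with $\la=\sqrt3(E-E_3)\ne0$. By Theorem \ref{t1}, $\la$ would be imaginary. Lemma \ref{l3} would then give $\al_3\equiv\bar\al$, which is impossible since $\al_3$ is real.

Thus, for $(b,h)$ near $(b_j,0)$, the matrix $\mathcal M(b;(q,0)+h)$ has exactly two eigenvalues $R_1,R_2$ near $R$. The function $\Delta(b,h)=(R_1-R_2)^2$ is real analytic and is determined by the characteristic polynomial. We compute its quadratic part.

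Let $\chi_1=\psi_{-\al}$ and $\chi_2=\overline{\chi_1}$. By Section \ref{s43}, $[\psi_l,\chi_{l'}]=0$ for $l\ne l'$. Differentiating \eqref{cub} at $x=X$ and using \eqref{om}, we find $\omega_\al=-2(X-\bar X)(X-\xi)\ne0$. By \eqref{G},
\begin{equation}\label{Xo}
\im\frac X{\omega_\al}=\frac G{16\im E\,|X-\xi|^2}.
\end{equation}
The perturbation $h=(U,W)$ changes $\cL$ by $\dot\cL=-6U\p_x-3U'+2mU-\sqrt3\,W$. Integrate the identity for $[\psi,\chi_l]'$ over $[0,nT]$. We find that, in the basis $\psi_1,\psi_2,\psi_3$, the upper $2\times2$ block of $\mathcal M$ equals $R(\delta_{ll'}+A_{ll'})$ to first order, where
$$A_{ll'}=\frac1{[\psi_l,\chi_l]}\int_0^{nT}\chi_l\,(b-b_j-\dot\cL)\psi_{l'}\,dx .$$
The coupling to the third eigenvalue changes this block only at second order. Since $A_{22}=\overline{A_{11}}$ and $A_{12}=\overline{A_{21}}$, we get
$$\Delta=4R^2\big(|A_{21}|^2-(\im A_{11})^2\big)+O\big(|b-b_j|^3+\|h\|^3\big).$$

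The coefficient of $b-b_j$ in $A_{11}$ is $-nTX/\omega_\al$. Its imaginary part is nonzero by \eqref{Xo}, since $G<0$. On the other hand, $A_{21}$ does not depend on $b$, because $\chi_2\psi_1$ is a multiple of $z=\psi_\al\psi_{-\bar\al}$, which has mean zero over $[0,nT]$. With $\psi=\psi_\al$, $\chi=\psi_{-\bar\al}$ and $d=E-\bar E$, an integration by parts and \eqref{prod} give
\begin{align*}
\int\chi\dot\cL\psi&=\int U\big(3(\psi\chi'-\psi'\chi)+2mz\big)-\sqrt3\,Wz\\
&=-\frac1d\int ULz'+i\tau Wz=-\frac1d\,\fh(\Phi_{\theta_j},h).
\end{align*}
So $A_{21}$ is a nonzero multiple of $\fh(\Phi_{\theta_j},h)$.

In particular, $\p_b\Delta=0$ and $\p_b^2\Delta<0$ at $(b_j,0)$. By the implicit function theorem, $\Delta(\cdot,h)$ has a unique maximum point near $b_j$, which is smooth in $h$. At this point $\im A_{11}=O(\|h\|^2)$. Let $F_j$ be the maximum value. It has the required expansion. It depends only on the characteristic polynomial of $\mathcal M$, so it extends by translation invariance to a neighborhood of the orbit, and it is conserved. \qed

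\subsection{Proof of Proposition \ref{p6}}
\subsubsection{The case $c<c_n$}
We follow the scheme of \cite{Gr}. By Theorem \ref{t1} and \eqref{bd}, the operator $\cA$ on $\cX_n$ has an eigenvalue $\la$ of maximal real part $\la_0>0$. Let $\Phi$ be an eigenvector, chosen real if $\la$ is real. The perturbation solves $h_t=\cA h+\mathcal N(h)$, with $\mathcal N$ bounded and quadratic. Also $\|e^{t\cA}\|\le Ce^{C_1t}$ for $t\ge0$ and some $C_1$. Fix $N\geq1$ with $(N+1)\la_0>C_1$.

For $j+l\ge2$, the number $j\la+l\bar\la$ is in the resolvent set of $\cA$. So we can solve recursively for the coefficients of a real approximate solution
$$h_N=\re(e^{\la t}\Phi)+\sum_{2\le j+l\le N}e^{(j\la+l\bar\la)t}h_{jl},$$
with error $O(e^{(N+1)\la_0t})$ as $t\to-\infty$. Write Duhamel's formula for $h-h_N$, starting from $t=-\infty$. If $t_0$ is sufficiently negative, it defines a contraction on a ball for the norm $\sup_{t\le t_0}e^{-(N+1)\la_0t}\|\cdot\|$. We obtain an exact solution $h=\re(e^{\la t}\Phi)+O(e^{2\la_0t})$, which is non-stationary and tends to zero.

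\subsubsection{The case $c=c_n$}
We use a binary Darboux transformation, which we verify directly. Let $\Omega(t,x)$ be a real function and $g=\log|\Omega|$. Where $\Omega\ne0$, the pair
\begin{equation}\label{dar}
(U,W)=(q-g_{xx},\,-g_{xt})
\end{equation}
solves \eqref{sys}, provided that
$$\mathcal Dg+6g_{xx}^2=0,\qquad\mathcal D:=\p_t^2-2c\p_t\p_x+\p_x^4-12q\p_x^2 .$$
Suppose that
\begin{equation}\label{Om}
\Omega_x=\psi\chi,\qquad\Omega_t=\sqrt3\,(\psi_x\chi-\psi\chi_x)
\end{equation}
for some functions $\psi,\chi$. Then
\begin{align*}
\Omega^2(\mathcal Dg+6g_{xx}^2)&=\Omega\,\mathcal D\Omega-\big(\Omega_t^2-2c\Omega_x\Omega_t+4\Omega_x\Omega_{xxx}-3\Omega_{xx}^2-12q\Omega_x^2\big)\\
&=\Omega\,\mathcal D\Omega-2\psi\chi\,[\psi,\chi].
\end{align*}
It is therefore enough to arrange \eqref{Om} together with $\mathcal D\Omega=0$ and $[\psi,\chi]=0$.

For $n=1$, take $\al$ with $(E,y)=(\mu,-y_0)$, and let
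$$\psi=\psi_\al,\qquad\chi=\psi_{-\al},\qquad\Omega=\sqrt3\,y_0t+P(x).$$
Then \eqref{Om} follows from \eqref{lame} and \eqref{om}. Moreover, $\mathcal D\Omega=q'''-12qq'=0$ and $[\psi,\chi]=6V-m_1y_0=0$.

For $n\ge2$, let $E=\wp(\al)$, $\al\in\mathcal R$, be the minimum point of $M(\cdot,2\pi/n)$. Thus $M(E)=m$ and $G(E)=0$. Put $\eta=i/X$ and
$$\psi=2\re\big(e^{\sqrt3Et}\psi_\al\big),\qquad\chi=2\re\big(\eta\,e^{-\sqrt3Et}\psi_{-\al}\big).$$
The function $\psi_\al\overline{\psi_{-\al}}$ has the multiplier $e^{2\pi i/n}\ne1$. Let $Y$ be its primitive with the same multiplier. With $\tau=2\sqrt3\im E$, define
$$\Omega=-2\sqrt3\re(\eta y)\,t+2(\re\eta)P(x)+2\re\big(\bar\eta\,e^{i\tau t}Y(x)\big).$$
Since $\re(\eta X)=0$, the relations \eqref{Om} follow from \eqref{lame}, \eqref{om} and the second identity in \eqref{prod}. The first identity in \eqref{prod} gives $\mathcal D(e^{i\tau t}Y)=0$, so $\mathcal D\Omega=0$. The cross terms in $[\psi,\chi]$ vanish because of their multipliers. Hence $[\psi,\chi]=2\re(i\omega_\al/X)$, which is zero by \eqref{Xo}. Finally, $\re(\eta y)=\beta\im E/|X|^2\ne0$.

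In both cases, $\Omega$ is a nonzero multiple of $t$ plus a function that is $nT$-periodic in $x$ and bounded with all its derivatives. So \eqref{dar} is a smooth $nT$-periodic solution for very negative $t$, and it converges to $(q,0)$ at the rate $O(1/|t|)$.

As $t$ increases, $\Omega$ changes sign. So there is a first time $t_0$ at which $\Omega(t_0,\cdot)$ has a zero. This function does not vanish identically, since its derivative $\psi\chi$ is a product of nonzero analytic functions. Therefore the oscillation of $g(t,\cdot)$ tends to infinity as $t\uparrow t_0$. By Poincar\'e's inequality, so does $\|g_{xx}\|_{L^2}=\|U-q\|_{L^2}$. \qed

\end{document}
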